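\documentclass[11pt,oneside,reqno]{article}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[breaklinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{{\mathbf Z}}

\begin{document}

\title{\bf\large ASSEMBLING RANDOM JIGSAW PUZZLES BY COUNTING COLORS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mossel and Ross asked how many colors are needed for an $n\times n$ jigsaw
puzzle with randomly colored edges to be determined by its pieces. Bordenave,
Feige and Mossel proved that $q\ge n^{1+\eps}$ colors suffice with high
probability, and that the puzzle can then be solved in time $n^{O(1/\eps)}$.
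We give a short, self-contained proof of both statements. It compares two
counts: pieces that fit together into a rectangle carry no more colors than the
rectangle has edges, while in a random puzzle a small set of pieces repeats few
colors.
\end{abstract}

\section{Introduction}

Mossel and Ross~\cite{MR} posed the following question, as a planar analogue of
shotgun sequencing of DNA. A blank square is cut into $n\times n$ pieces, the
shape of each cut being drawn at random from $q$ possibilities, and the pieces
are shuffled. \emph{For which $q$ do the shapes tell us how to put the square
back together?}

In the formal model, shapes are represented by colors. Write
$[a,b]=\{a,\dots,b\}$ and $[m]=[1,m]$. For a finite set $S\subset\Z^2$, let
$E(S)$ be the set of edges of the square lattice with at least one endpoint in
$S$. A \emph{random puzzle} gives the edges of $E([n]^2)$ independent uniform
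colors from $[q]$. Each $v\in[n]^2$ is a \emph{piece}, which shows the colors of
its four edges on its left, right, lower and upper sides. The solver receives
the pieces in random order, without their coordinates and without rotation.

An \emph{assembly} of a rectangle $R\subset\Z^2$ is an injective map
$f:R\to[n]^2$, which puts the piece $f(x)$ at the position $x$. It is
\emph{feasible} if any two sides that touch have the same color. The identity
map of $[n]^2$ is the \emph{planted assembly}. The puzzle has \emph{unique
vertex assembly} if no other assembly of $[n]^2$ is feasible.

In~\cite{MR}, uniqueness was shown to hold for $q=\omega(n^2)$ and to fail for
$q=o(n^{2/3})$. In fact it fails for all $q=o(n)$, since identical pieces then
appear. Bordenave, Feige and Mossel~\cite{BFM} matched the exponent with the
theorem below, whose first assertion was found independently by Nenadov, Pfister
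and Steger~\cite{NPS}. Later, Balister, Bollob\'as and Narayanan~\cite{BBN} and
Martinsson~\cite{Mar} showed that the pieces determine the coloring once
$q\ge Cn$, and~\cite{Mar} deduces unique vertex assembly for $q=\omega(n)$.
These two papers cover a wider range of $q$ than we do, but their theorems do not
address running time. Our purpose is to give a simpler proof of the full
statement of~\cite{BFM}.

\begin{theorem}\label{thm:main}
Fix $\eps>0$ and let $q\ge n^{1+\eps}$. With high probability, a random puzzle
has unique vertex assembly, and a deterministic algorithm recovers the planted
assembly from the pieces in time $n^{O(1/\eps)}$.
\end{theorem}

An event holds \emph{with high probability} if its probability tends to $1$ as
$n\to\infty$. We assume $\eps\le1$; larger values are covered by the case
$\eps=1$, with running time $n^{O(1)}$. Comparing two colors takes unit time.
Throughout,
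\[
k=\lceil 9/\eps\rceil,\qquad s=2k+1,
\]
$n$ is large, and $C(k)$ stands for any quantity bounded in terms of $k$ alone.

The earlier proofs estimate the probability that a given assembly is feasible.
This takes care, because the events that different pairs of sides match are
dependent. They then treat several kinds of faulty assembly: four cases
in~\cite{BFM}, five types of configuration in~\cite{NPS}, large and small
templates in~\cite{BBN}, and three kinds of contour in~\cite{Mar}.

We take a union bound over \emph{sets} of pieces instead. It involves only
independent colors, and shows that small sets repeat few of them. From this it
follows deterministically that a feasible $s\times s$ square contains fewer than
$k$ errors, so that most of its rows and columns contain none. This observation
is used twice. Four such lines form a frame around the center of the square, and
counting colors shows that everything inside a correct frame is correct. Such
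lines also run out to the boundary of the puzzle, and from them the margin can be
filled in one forced piece at a time.

Several ingredients come from earlier work. From~\cite{BFM} we take the plan of
finding the neighbors of a piece by listing all feasible squares of side
$O(1/\eps)$ around it, the way to list them, the division of a set of pieces into
tiles, the isoperimetric estimate in Lemma~\ref{lem:few}, and the remark that two
colors identify a piece near the boundary. Filling in vacant corners goes back
to~\cite{MR}, and repeated colors in small squares are also counted
in~\cite{Mar}. What we add is the reduction to a count of colors and the two uses
of error-free lines. These replace the constraint graph, the case analysis and
the shell-by-shell reconstruction of~\cite{BFM}. No result from these papers is
assumed.

Section~\ref{sec:loc} states the local result, and Section~\ref{sec:count}
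reduces it to two lemmas, which are proved in Section~\ref{sec:iso}.
Section~\ref{sec:algo} completes the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:var} adapts it to pieces that have shapes and may be rotated.

\section{Local Assembly}\label{sec:loc}

Let $f$ be an assembly of a rectangle $R$. A \emph{seam} is a pair $\{x,y\}$ of
adjacent positions of $R$. It is \emph{true} if $f(y)-f(x)=y-x$, and \emph{false}
otherwise. Thus $f$ is a translation on any set of positions connected by true
seams. A \emph{window} is an assembly of $[-k,k]^2$, or of a translate of this
square.

\begin{theorem}\label{thm:local}
With high probability, every feasible window has fewer than $k$ false seams, and
the four seams at its center are true.
\end{theorem}

\section{The Color Count}\label{sec:count}

\begin{definition}
Let $S\subset[n]^2$. The \emph{tiles} of $S$ are its connected components in the
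lattice, and $t(S)$ is their number. The \emph{defect} of $S$ is
\[
d(S)=|E(S)|-\#\{\text{colors appearing on }E(S)\}.
\]
The puzzle is \emph{sparse} if
\begin{equation}\label{eq:sparse}
(1+\eps)\,d(S)\le 2\,t(S)\qquad\text{whenever }|S|\le s^2 .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:sparse}
A random puzzle is sparse with high probability.
\end{lemma}

\begin{proof}
Fix $1\le t\le s^2$, and let $m$ be the least integer with $(1+\eps)m>2t$. A tile
is given by its shape and its location, so there are at most $C(k)n^{2t}$ sets
$S$ with $|S|\le s^2$ and $t(S)=t$. For such a set, reveal the at most $4s^2$
edges of $E(S)$ one at a time. Then $d(S)$ is the number of edges that repeat an
earlier color, and each edge does so with conditional probability at most
$4s^2/q$. Hence
\[
P[d(S)\ge m]\le 2^{4s^2}(4s^2/q)^m\le C(k)\,n^{-(1+\eps)m}.
\]
Since $2t-(1+\eps)m$ is a negative constant, the union bound over $S$ and $t$
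tends to $0$.
\end{proof}

A \emph{run} of a finite set $S\subset\Z^2$ is a maximal horizontal segment or a
maximal vertical segment of consecutive points of $S$. Let $r(S)$ be the number
of runs, the two directions being counted separately. So $r=2$ for a single
point, $r=a+b$ for an $a\times b$ rectangle, and $r(S)$ is the sum of $r(T)$ over
the tiles $T$ of $S$. A run of $\ell$ points meets $\ell+1$ edges in its own
direction, which gives
\begin{equation}\label{eq:edges}
|E(S)|=2|S|+r(S).
\end{equation}

\begin{lemma}\label{lem:count}
Let $f$ be a feasible assembly of a rectangle $R$, and let $S=f(R)$. Then
\begin{enumerate}[(a)]
\item $d(S)\ge r(S)-r(R)$;
\item $f$ has at most $2d(S)$ false seams.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $f$ is feasible, it induces a coloring of $E(R)$, and this coloring
uses every color of $E(S)$. So $d(S)\ge|E(S)|-|E(R)|$. Now apply
\eqref{eq:edges}, noting that $|S|=|R|$.

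(b) To a false seam $\{x,x+\alpha\}$, where $\alpha\in\{(1,0),(0,1)\}$, assign
the edge $\{f(x),f(x)+\alpha\}$. This assignment is injective, and the assigned
edge has the same color as a different edge of $E(S)$, namely
$\{f(x+\alpha)-\alpha,f(x+\alpha)\}$. A color used $j\ge2$ times contributes
$j-1\ge j/2$ to $d(S)$, so at most $2d(S)$ edges of $E(S)$ have a repeated color.
\end{proof}

\begin{example}
In a planted $s\times s$ square, replace one piece by a distant piece that fits.
The resulting set has two tiles. If the replacement is made at a corner, it adds
two runs, so $d\ge2$, which \eqref{eq:sparse} allows. If it is made in the
interior, the hole also splits a row and a column. Then $d\ge4$, which
\eqref{eq:sparse} forbids.
\end{example}

The \emph{frame} of a rectangle is the union of its first and last rows and its
first and last columns. The next two lemmas are deterministic.

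\begin{lemma}\label{lem:few}
In a sparse puzzle, every feasible window has fewer than $k$ false seams.
\end{lemma}

\begin{lemma}\label{lem:frame}
In a sparse puzzle, let $f$ be a feasible assembly of a rectangle $R$ with
$|R|\le s^2$. If $f(x)=x+\tau$ on the frame of $R$, then $f(x)=x+\tau$ on all of
$R$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Lemma~\ref{lem:sparse} we may assume that the puzzle is sparse. Let $f$ be a
feasible window. By Lemma~\ref{lem:few} it has fewer than $k$ false seams, so one
of the $k$ rows above its center contains no false seam. The same holds for one
of the $k$ rows below the center, and for one of the $k$ columns on each side.
These four lines bound a rectangle that contains the center and its four
neighbors, and $f$ is a translation on its frame. By Lemma~\ref{lem:frame}, $f$
is a translation on the whole rectangle.
\end{proof}

\section{Isoperimetric Estimates}\label{sec:iso}

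Both proofs bound $r(S)$ from below, and then compare Lemma~\ref{lem:count}(a)
with \eqref{eq:sparse}. In each of them $S$ is the image of the assembly $f$, and
we write $t=t(S)$ and $d=d(S)$.

\begin{proof}[Proof of Lemma~\ref{lem:few}]
A tile $T$ of $S$ that meets $a$ columns and $b$ rows has
$r(T)\ge a+b\ge2\sqrt{|T|}$. Also, since $|T|\le s^2$,
\[
\sqrt{|T|}=1+\frac{|T|-1}{\sqrt{|T|}+1}\ge 1+\frac{|T|-1}{s+1}.
\]
The sizes of the tiles add up to $s^2$, so Lemma~\ref{lem:count}(a) gives
\[
d\ge r(S)-2s\ge 2t+\frac{2(s^2-t)}{s+1}-2s=\frac{2s}{s+1}\,(t-1).
\]
Together with \eqref{eq:sparse}, this yields $(1+\eps)d\le2t\le2+(1+1/s)d$. As
$1/s\le\eps/2$, we get $d\le4/\eps$. By Lemma~\ref{lem:count}(b) there are at
most $8/\eps<k$ false seams.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:frame}]
Translating $R$, we may assume that $\tau=0$. Then $R\subset[n]^2$, and the frame
of $R$ lies in a single tile $T$ of $S$. By \eqref{eq:sparse} we have $d<2t$.

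We first show that $S=R$. Otherwise, since $|S|=|R|$, some $z\in R$ is missing
from $S$, and $z$ is not on the frame. Every row and column of $R$ contains a
point of the frame, and so meets $T$. The row and the column through $z$ each
meet $T$ on both sides of $z$, and so in at least two runs. Thus
$r(T)\ge r(R)+2$. Each of the other $t-1$ tiles has at least two runs, so
Lemma~\ref{lem:count}(a) gives $d\ge2t$, a contradiction.

Hence $t=1$ and $d<2$. If $f$ is not the identity, take $x=(x_1,x_2)\in R$ with
$f(x)\ne x$ and $x_1+x_2$ minimal. It is not on the frame, and its left and lower
neighbors hold their planted pieces. So the distinct pieces $x,f(x)\in S$ have
the same left color and the same lower color. This gives $d\ge2$, a
contradiction.
\end{proof}

\section{Global Assembly and the Algorithm}\label{sec:algo}

Following~\cite{BFM}, call $[k+1,n-k]^2$ the \emph{core}, and call the other
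positions and pieces \emph{peripheral}. We say that a puzzle is \emph{typical} if
\begin{enumerate}[(i)]
\item it is sparse, so that the conclusion of Theorem~\ref{thm:local} holds;
\item no two peripheral pieces show the same colors on a given pair of adjacent
sides (left and lower, left and upper, right and lower, or right and upper).
\end{enumerate}
A random puzzle is typical with high probability. Indeed, (i) is
Lemma~\ref{lem:sparse}. For (ii), there are at most $4kn$ peripheral pieces, and
two of them agree on two given adjacent sides with probability $q^{-2}$. So (ii)
fails with probability at most $4(4kn)^2q^{-2}=o(1)$. Theorem~\ref{thm:main}
therefore follows from Theorems~\ref{thm:unique} and~\ref{thm:algo} below.

A \emph{cross} is the union of a full row and a full column of $[n]^2$ that
intersect in the core.

\begin{lemma}\label{lem:fill}
In a typical puzzle, suppose that the core and a cross have been filled with
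their planted pieces. Fill the other positions in order of increasing $\ell_1$
distance from the center of the cross. Then at each position $x$, the only unused
piece that fits is $x$.
\end{lemma}

\begin{proof}
The position $x$ has a horizontal neighbor and a vertical neighbor that are
closer to the center. By induction they hold their planted pieces, so they
prescribe the colors of two adjacent sides at $x$. All unused pieces are
peripheral, and (ii) applies.
\end{proof}

\begin{theorem}\label{thm:unique}
A typical puzzle has unique vertex assembly.
\end{theorem}

\begin{proof}
Let $f$ be a feasible assembly of $[n]^2$. Its restriction to any $s\times s$
square is a feasible window. Each core position is the center of such a square,
so every seam with an endpoint in the core is true. In particular $f(x)=x+\tau$
on the core, for some $\tau=(\tau_1,\tau_2)$.

Consider the $2k+1$ rows numbered $k+1,\dots,3k+1$. A seam within one of them
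either has an endpoint in the core, or lies in one of the two windows centered at
$(k+1,2k+1)$ and $(n-k,2k+1)$. These windows have fewer than $2k$ false seams in
total, so one of the rows has none. Thus $f(x)=x+\tau$ along a full row. The
image of this row lies in $[n]^2$, which forces $\tau_1=0$. In the same way
$f(x)=x+\tau$ along a full column through the core, and $\tau_2=0$. So $f$ is the
identity on the core and on a cross, and by Lemma~\ref{lem:fill} it is the
identity everywhere.
\end{proof}

The algorithm has three steps.
\begin{enumerate}[1.]
\item List the feasible windows on $[-k,k]^2$. To do this, try all feasible
choices for the $4k+1$ pieces in the bottom row and the left column. Fill the
rest row by row, branching over the unused pieces that fit their left and lower
neighbors. Give up if more than $k$ pieces ever fit.

\item For each window $f$ in the list, record $f(1,0)$ as the right neighbor of
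$f(0,0)$, and $f(0,1)$ as its upper neighbor.

\item Try all choices of $4k+1$ pieces for the position $(k+1,k+1)$ and the $4k$
peripheral positions of the cross centered there. In each trial, fill the core
from its lower left corner using the records, and then fill the rest in the order
of Lemma~\ref{lem:fill}. Abandon the trial if a record is missing or the piece
that fits is not unique. Output the first feasible assembly of $[n]^2$ obtained.
\end{enumerate}

\begin{theorem}\label{thm:algo}
The algorithm runs in time $n^{O(1/\eps)}$. On a typical puzzle it outputs the
planted assembly.
\end{theorem}

\begin{proof}
Step 1 explores at most $n^{8k+2}k^{4k^2}$ branches, and step 3 makes at most
$n^{8k+2}$ trials. Each branch or trial takes time $n^{O(1)}$, so the total is
$C(k)n^{8k+O(1)}=n^{O(1/\eps)}$.

Now let the puzzle be typical. A set of $k+1$ pieces with the same left color and
the same lower color would have $d\ge2k$ and $t\le k+1$. This contradicts
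\eqref{eq:sparse}, since $\eps k>1$. So step 1 does not give up. By (i), all
records made in step 2 are correct. Every core piece gets its records, because it
is the center of a window of the planted assembly. By Lemma~\ref{lem:fill}, the
trial that chooses the planted pieces in step 3 succeeds. Hence there is an
output, and by Theorem~\ref{thm:unique} it is the planted assembly.
\end{proof}

\section{Variants}\label{sec:var}

The last section of~\cite{BFM} considers a model closer to real puzzles. An
involution $\iota$ of $[q]$ is given. The two sides of each edge carry shapes $j$
and $\iota(j)$, where $j$ is uniform and independent of the other edges, and two
sides fit if $\iota$ exchanges their shapes. Pieces may be rotated but not turned
over.

\begin{proposition}
Theorem~\ref{thm:main} holds in this model, up to a rotation of the whole puzzle.
\end{proposition}

\begin{proof}
Give each edge the color $\{j,\iota(j)\}$. Sides that fit have equal colors, so
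it is enough to treat the colored puzzle with rotations. The colors are
independent and take each value with probability at most $2/q$, which suffices
for Lemma~\ref{lem:sparse}. Call a seam true if its two sides come from the same
edge of the puzzle. Positions connected by true seams are then moved by one rigid
motion, which becomes a translation after we rotate the assembly. The algorithm
now also tries all orientations, and records which sides are joined. Four points
of the proof change.

In Lemma~\ref{lem:count}(b), each false seam uses two sides that lie on edges
with a repeated color, and there are at most $4d(S)$ such sides.

At the end of Lemma~\ref{lem:frame}, take a minimal $x$ at which the piece or its
orientation is wrong. Let $e,g$ be the left and lower edges of the piece $x$, and
let $e',g'$ be the edges whose sides are placed to the left and below at position
$x$. Then $e'\ne e$ and $g'\ne g$, since either equality would force the correct
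piece and orientation. Also $(e',g')\ne(g,e)$, since pieces are not turned over.
So $\{e,e'\}$ and $\{g,g'\}$ are different pairs of equally colored edges, and
$d\ge2$.

Property (ii) is now required of any two distinct oriented peripheral pieces.
There are $O(k^2n^2)$ pairs whose pieces are distinct and nonadjacent, and each
violates it with probability $O(q^{-2})$. Each of the other $O(kn)$ pairs
violates it only if two distinct edges of these pieces get the same color, which
has probability $O(q^{-1})$.

Finally, among $2k+1$ pieces with two prescribed colors on adjacent sides, some
$k+1$ are pairwise nonadjacent, and these again have $d\ge2k$. So at most $8k$
oriented pieces fit at any stage of step 1, and we use this bound in place
of~$k$.
\end{proof}

\end{document}
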